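\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Gr\"obner bases for all block diagonal matching fields]{Quadratic Gr\"obner bases and toric degenerations for all block diagonal matching fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani and Ohsugi showed that an $s$-block diagonal matching field whose inner blocks have at most two elements has an ideal with a quadratic Gr\"obner basis, and that it yields a toric degeneration of the Grassmannian. We give a short proof of their theorem. The proof works for blocks of any size, and so it also answers the question left open in their paper.
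\end{abstract}

\maketitle

\section{Introduction}

When a projective variety is the general fiber of a flat family with toric special fiber, invariants such as its degree and Hilbert polynomial can be computed combinatorially. Such a family is called a toric degeneration. For the Grassmannian $\Gr(r,n)$ over a field $K$, one is obtained whenever the maximal minors of a generic $r\times n$ matrix form a SAGBI basis of the algebra they generate (\cite[Chapter 11]{Stu}). The choice of an initial term for each minor is recorded by a \emph{matching field} (\cite{SZ}). Choosing the diagonal terms gives the Gelfand--Tsetlin degeneration (\cite[Chapter 14]{MillerSturmfels}). Mohammadi and Shaw \cite{MS} modified this choice by attaching an \emph{$s$-block diagonal matching field} $\Lambda_\ab$ to each composition $\ab=(a_1,\ldots,a_s)$ of $n$. (Definitions are given in Section~\ref{sec:prepare}.)

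We recall what is known about $\Lambda_\ab$. The case of two blocks was settled by Mohammadi and Shaw for $r=3$, and by Clarke and Mohammadi in general.

\begin{Theorem}[{\cite[Theorem 1.4 and Corollary 1.5]{MS}, \cite[Theorems 4.1 and 4.3]{CM}}]\label{thm:CM}
If $s=2$, then the matching field ideal $J_{\Lambda_\ab}$ is generated by quadrics, and $\Lambda_\ab$ yields a toric degeneration of $\Gr(r,n)$.
\end{Theorem}

Higashitani and Ohsugi weakened the hypothesis and strengthened the conclusion.

\begin{Theorem}[{\cite[Theorem 1.4]{HO}}]\label{thm:HO}
Assume that $a_i\le 2$ for $1<i<s$. Then $J_{\Lambda_\ab}$ has a quadratic Gr\"obner basis, the maximal minors are a SAGBI basis for the weight matrix $M_\ab$, and $\Lambda_\ab$ yields a toric degeneration of $\Gr(r,n)$.
\end{Theorem}

They asked whether the last assertion holds for all $\ab$ (\cite[Question 5.7]{HO}). Another route to such degenerations, through combinatorial mutations of polytopes, is developed in \cite{CHM,CMZ,Kow}. In particular, \cite{CMZ} treats weight matrices whose second row avoids the patterns $4123$, $3124$, $1423$ and $1324$. The second row of $M_\ab$ contains $1324$ as soon as $a_i\ge2$ for some $1<i<s$. Higashitani and Kowaki \cite{HK} study a variant in which the blocks are placed in a lower row, and they record the original question as partially solved.

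Our purpose is to give a short proof of Theorem~\ref{thm:HO}. The argument never uses the sizes of the blocks, so it proves the following:

\begin{Theorem}[See Theorems~\ref{thm:quad}, \ref{thm:sagbi} and Corollary~\ref{cor:deg}]\label{thm:main}
Let $\ab$ be any composition of $n$. Then $J_{\Lambda_\ab}$ has a quadratic Gr\"obner basis for a reverse lexicographic order, and hence is generated by quadrics.

Furthermore, the maximal minors are a SAGBI basis of the Pl\"ucker algebra $\Ac_{r,n}$ for $M_\ab$, and $\Lambda_\ab$ yields a toric degeneration of $\Gr(r,n)$.
\end{Theorem}

Two ideas are taken from the earlier proofs: sorting every row of a tableau except the second (\cite{HO}), and reducing the SAGBI property to a dimension count in degree two (\cite{CM}). The simplification comes from two changes. First, we compare entries of the second row last, and by their weights instead of their values. A standard monomial can then be read off from its image one column at a time. This makes the edge rings, $S$-polynomials and analysis of $6$-cycles in \cite[Section 3]{HO} unnecessary, and that is where the bound on the blocks was needed. Second, in degree two we prove only an inequality. It follows from one observation about four indices, which replaces the twenty weight patterns tabulated in \cite[Lemma 5.4]{HO}. Apart from generalities on initial ideals, the only result we quote is the classical straightening law in degree two.

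Section~\ref{sec:prepare} fixes the notation. The Gr\"obner basis is constructed in Section~\ref{sec:qGB}. The SAGBI property and the degeneration are deduced in Section~\ref{sec:deg}.

\section{Pl\"ucker algebra and the columns of a block diagonal matching field}\label{sec:prepare}

Fix a field $K$ and integers $1<r<n$. We write $\Ib_{r,n}$ for the family of $r$-element subsets $I=\{i_1<\cdots<i_r\}$ of $[n]=\{1,\ldots,n\}$. Consider the polynomial rings
\[
S=K[P_I: I\in\Ib_{r,n}]\quad\text{and}\quad R=K[x_{kj}: k\in[r],\ j\in[n]].
\]
Let $\psi:S\to R$ send $P_I$ to the maximal minor $\det(\xb_I)$ of the matrix $(x_{kj})$ indexed by $I$. The kernel $I_{r,n}$ of $\psi$ is the \emph{Pl\"ucker ideal}. Its image $\Ac_{r,n}$ is the \emph{Pl\"ucker algebra}, the homogeneous coordinate ring of $\Gr(r,n)$.

A \emph{matching field} $\Lambda$ assigns a permutation $\sigma=\Lambda(I)$ of $[r]$ to each $I\in\Ib_{r,n}$. Its ideal $J_\Lambda$ is the kernel of
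\[
\psi_\Lambda:S\to R,\qquad P_I\mapsto \sgn(\sigma)\,x_{\sigma(1)i_1}\cdots x_{\sigma(r)i_r}.
\]
When the variables of a polynomial ring carry weights, the \emph{initial form} of a nonzero polynomial is the sum of its terms of lowest weight. An $r\times n$ matrix $M$ gives weights to the variables of $R$, and the corresponding initial form is denoted by $\ini_M$.

\begin{Definition}[{\cite[Definition 4.1]{MS}, \cite[Definition 2.2]{HO}}]
Let $\ab=(a_1,\ldots,a_s)\in\ZZ_{>0}^s$ have sum $n$. Put $\alpha_0=0$ and $\alpha_t=a_1+\cdots+a_t$. The intervals $\{\alpha_{t-1}+1,\ldots,\alpha_t\}$ are called \emph{blocks}. The \emph{$s$-block diagonal matching field} $\Lambda_\ab$ sends $I$ to the identity if $i_1$ and $i_2$ lie in the same block, and to the transposition $(1\ 2)$ if they do not.

For $j$ in the $t$-th block, put $w_j=\alpha_{t-1}+\alpha_t+1-j$. The weight matrix $M_\ab=(m_{kj})$ has the entries
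\[
m_{1j}=0,\qquad m_{2j}=w_j,\qquad m_{kj}=(n+1-j)\beta^{k-2}\quad(k\ge3),
\]
where $\beta\gg0$.
\end{Definition}

From here on $\ab$ is arbitrary, and we abbreviate $\Lambda=\Lambda_\ab$ and $M=M_\ab$. The sequence $(w_1,\ldots,w_n)$ is a permutation of $[n]$. For $i<k$, we have $w_i>w_k$ exactly when $i$ and $k$ share a block. Therefore
\begin{equation}\label{eq:block}
i\le j<k\ \text{ and }\ w_i>w_k\quad\Longrightarrow\quad w_i\ge w_j>w_k .
\end{equation}

Since $\beta\gg0$, the term of lowest weight in $\det(\xb_I)$ is found by minimizing the contributions of the rows $r,r-1,\ldots,2$ in turn. Row $k\ge3$ receives $i_k$, and row $2$ receives whichever of $i_1,i_2$ has the smaller value of $w$. Hence $\ini_M(\det(\xb_I))=\psi_\Lambda(P_I)$.

Following the tableau notation of \cite{MS,CM}, we list the elements of $I$ by the rows that receive them. Thus a \emph{column} is a tuple $C=(c_1,\ldots,c_r)\in[n]^r$ such that
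\begin{equation}\label{eq:column}
w_{c_1}>w_{c_2}\qquad\text{and}\qquad \max\{c_1,c_2\}<c_3<\cdots<c_r .
\end{equation}
(If $r=2$, a third entry is always to be read as $n+1$.) Each $I\in\Ib_{r,n}$ is the set of entries of exactly one column $C$, and we write $P_C=P_I$. Then
\[
\psi_\Lambda(P_C)=\pm x_C,\qquad\text{where}\quad x_C=x_{1c_1}x_{2c_2}\cdots x_{rc_r}.
\]

\section{Quadratic Gr\"obner bases of block diagonal matching field ideals}\label{sec:qGB}

We order the columns totally by declaring $C<D$ when
\[
(c_1,c_3,\ldots,c_r,-w_{c_2})\quad\text{is lexicographically smaller than}\quad(d_1,d_3,\ldots,d_r,-w_{d_2}).
\]
Order the variables of $S$ in the same way, and let $<$ also denote the resulting graded reverse lexicographic order. The property of this order that we need is
\begin{equation}\label{eq:revlex}
C'<C\le D\quad\Longrightarrow\quad P_{C'}P_{D'}<P_CP_D\ \text{ for every column } D'.
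\end{equation}
A pair of columns $C\le D$ is called \emph{good} if it satisfies both of the following:
\begin{itemize}
\item[(a)] $c_k\le d_k$ for all $k\ne2$;
\item[(b)] if $d_2<c_3$ and $w_{d_2}<w_{c_1}$, then $w_{d_2}\le w_{c_2}$.
\end{itemize}
The hypothesis of (b) says that $C$ remains a column when $c_2$ is replaced by $d_2$.

\begin{Lemma}\label{lem:exchange}
If a pair $C\le D$ is not good, then $J_\Lambda$ contains a binomial
\[
g_{C,D}=P_CP_D\pm P_{C'}P_{D'}
\]
whose initial monomial is $P_CP_D$.
\end{Lemma}

\begin{proof}
By \eqref{eq:revlex}, it suffices to find columns $C'$ and $D'$ with $C'<C$ and $\{c'_h,d'_h\}=\{c_h,d_h\}$ for all $h$, because then $x_{C'}x_{D'}=x_Cx_D$.

Suppose that (a) fails. For $h\ne2$, put $c'_h=\min\{c_h,d_h\}$ and $d'_h=\max\{c_h,d_h\}$. The termwise minimum and maximum of two strictly increasing sequences are strictly increasing, so
\[
c'_1<c'_3<\cdots<c'_r\qquad\text{and}\qquad d'_1<d'_3<\cdots<d'_r.
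\]
Since $C\le D$, we have $c'_1=c_1\le d_1=d'_1$. It remains to choose the second entries so that \eqref{eq:column} holds.
\begin{itemize}
\item If $c_2<d_3$, take $(c'_2,d'_2)=(c_2,d_2)$. The inequalities on $w$ are unchanged, and we have $c_2<c'_3$ and $d_2<d'_3$.
\item If $c_2\ge d_3$, take $(c'_2,d'_2)=(d_2,c_2)$. Here $c_1\le d_1<d_3\le c_2<c_3$, so $d_2<d_3=c'_3$ and $c_2<c_3=d'_3$. Applying \eqref{eq:block} to $c_1\le d_1<c_2$ gives $w_{d_1}>w_{c_2}$ and $w_{c_1}\ge w_{d_1}>w_{d_2}$.
\end{itemize}
In both cases $C'$ and $D'$ are columns. Moreover $c'_h\le c_h$ for all $h\neq2$, with at least one strict inequality. Hence $C'<C$.

Suppose that (a) holds and (b) fails, so that $d_2<c_3$ and $w_{c_2}<w_{d_2}<w_{c_1}$. Let $C'$ and $D'$ be obtained from $C$ and $D$ by exchanging their second entries. Then $C'$ is a column and $C'<C$. Also $D'$ is a column, since $c_2<c_3\le d_3$ and $w_{c_2}<w_{d_2}<w_{d_1}$.
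\end{proof}

This lemma gives the first half of Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:quad}
For every composition $\ab$ of $n$, the set $\Gc$ of the quadratic binomials $g_{C,D}$, where $C\le D$ runs over the pairs that are not good, is a Gr\"obner basis of $J_{\Lambda_\ab}$ for $<$.
\end{Theorem}

\begin{proof}
Call a monomial $u=P_{C_1}\cdots P_{C_m}$ with $C_1\le\cdots\le C_m$ \emph{standard} if the pair $C_\mu\le C_\nu$ is good for all $\mu<\nu$. These are precisely the monomials divisible by no initial monomial of an element of $\Gc$.

We claim that a standard monomial $u$ is determined by the product $x_{C_1}\cdots x_{C_m}$. For each $k$, this product determines the set $X_k$ of $k$-th entries of $C_1,\ldots,C_m$. Write $C_1=(c_1,\ldots,c_r)$. By (a), we have $c_k=\min X_k$ for $k\ne2$. The remaining entry $c_2$ belongs to
\[
\{\,j\in X_2 : j<c_3\ \text{ and }\ w_j<w_{c_1}\,\},
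\]
and by (b) it is the element $j$ of this set with the largest $w_j$. So $C_1$ is determined. Since $u/P_{C_1}$ is again standard, the claim follows by induction on $m$.

By the claim, no nonzero linear combination of standard monomials lies in $J_\Lambda$. The remainder of any $f\in J_\Lambda$ on division by $\Gc$ is a linear combination of standard monomials and lies in $J_\Lambda$, so it is zero. Hence $\Gc$ is a Gr\"obner basis.
\end{proof}

\begin{Example}
Let $r=3$ and $\ab=(1,4,2)$, so that $(w_1,\ldots,w_7)=(1,5,4,3,2,7,6)$. Exactly three monomials of $S$ are mapped to $\pm\, x_{12}x_{14}x_{16}\,x_{21}x_{23}x_{25}\,x_{34}x_{36}x_{37}$. With their columns written side by side, they are
\[
u_1=\begin{bmatrix}2&4&6\\3&5&1\\4&6&7\end{bmatrix},\qquad
u_2=\begin{bmatrix}2&4&6\\1&5&3\\4&6&7\end{bmatrix},\qquad
u_3=\begin{bmatrix}2&4&6\\3&1&5\\4&6&7\end{bmatrix}.
\]
The standard one is $u_1$, and each of the others reduces to it by one exchange in the second row.

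In the order used in \cite[Theorem 4.2]{HO}, we have instead $u_1>u_2>u_3$. As $u_2$ and $u_3$ share no variable, $u_2$ is a minimal generator of degree three of the initial ideal for that order. So a change of order is needed to remove the hypothesis on $\ab$.
\end{Example}

\begin{Remark}
The exchanges in Lemma~\ref{lem:exchange} are a condensed form of the seven families in \cite[Lemma 4.1]{HO}, with the exchange in the second row directed by $w$. The greedy choice of $c_2$ is in the spirit of the greedy algorithm for totally balanced matrices \cite{HKS} and of the quadratic Gr\"obner bases for chordal bipartite graphs \cite{OH}. No result of these papers is used above.
\end{Remark}

\section{Toric degenerations from block diagonal matching fields}\label{sec:deg}

We turn to the second half of Theorem~\ref{thm:main}, beginning with the definition and the classical facts that it requires. We grade $\Ac_{r,n}$ and its initial algebra so that the minors and their initial forms have degree one, and we write $[A]_m$ for the component of degree $m$ of $A$.

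\begin{Definition}
Let $\ini_M(\Ac_{r,n})$ be the algebra spanned by the initial forms of the nonzero elements of $\Ac_{r,n}$. The maximal minors are a \emph{SAGBI basis} of $\Ac_{r,n}$ for $M$ if their initial forms generate $\ini_M(\Ac_{r,n})$.
\end{Definition}

The initial forms of a finite-dimensional space $V$ of polynomials span a space of the same dimension, namely the associated graded space of $V$ for the filtration by weight. Consequently, passing to initial forms preserves the Hilbert function of a homogeneous ideal or of a graded subalgebra.

A pair of sets $I=\{i_1<\cdots<i_r\}$ and $L=\{\ell_1<\cdots<\ell_r\}$ in $\Ib_{r,n}$ is \emph{semistandard} if $i_k\le\ell_k$ for all $k$.

\begin{Theorem}[{Straightening law; see \cite[Section 4]{BV} or \cite[Chapter 14]{MillerSturmfels}}]\label{thm:straight}
The products $\det(\xb_I)\det(\xb_L)$, where $(I,L)$ is semistandard, span $[\Ac_{r,n}]_2$.
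\end{Theorem}

Give each variable $P_C$ the $M$-weight of $x_C$. We denote this weight vector by $\omega$, and the ideal of initial forms of $I_{r,n}$ by $\ini_\omega(I_{r,n})$.

\begin{Theorem}\label{thm:sagbi}
For every composition $\ab$ of $n$, we have $\ini_\omega(I_{r,n})=J_{\Lambda_\ab}$, and the maximal minors are a SAGBI basis of $\Ac_{r,n}$ for $M_\ab$.
\end{Theorem}

Besides Theorem~\ref{thm:quad}, the proof needs one inequality.

\begin{Lemma}\label{lem:count}
We have $\dim_K[\Ac_{r,n}]_2\le\dim_K[S/J_\Lambda]_2$.
\end{Lemma}

\begin{proof}
The right-hand side is the number of distinct monomials $x_Cx_D$. Define the \emph{type} of such a monomial to be its image under the substitution $x_{2j}\mapsto x_{1j}$ for all $j$. To a semistandard pair $(I,L)$ we assign the type of the monomial $\pm\psi_\Lambda(P_IP_L)$, which is
\[
x_{1i_1}x_{1i_2}x_{1\ell_1}x_{1\ell_2}\prod_{k=3}^{r}x_{ki_k}x_{k\ell_k}.
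\]
By Theorem~\ref{thm:straight}, it suffices to show that each type has at least as many monomials $x_Cx_D$ as semistandard pairs.

The type of a semistandard pair determines $i_k$ and $\ell_k$ for $k\ge3$. It also determines the increasing rearrangement $p_1\le p_2\le p_3\le p_4$ of $i_1,i_2,\ell_1,\ell_2$. Since $i_1=p_1$ and $\ell_2=p_4$, there are at most two pairs of a given type:
\[
(i_1,i_2;\ell_1,\ell_2)=(p_1,p_2;p_3,p_4)\quad\text{or}\quad(p_1,p_3;p_2,p_4).
\]
A type with one pair has at least one monomial, so suppose that there are two distinct pairs. Then $p_2<p_3$. The first pair shows that $p_1<p_2$ and $p_3<p_4$, and the second shows that $p_3<i_3$ and $p_4<\ell_3$. Hence \emph{every} splitting of $\{p_1,p_2,p_3,p_4\}$ into two sets of size two gives a monomial of this type: adjoin $\ell_3,\ldots,\ell_r$ to the set containing $p_4$, and $i_3,\ldots,i_r$ to the other.

Rename the four indices as $e,f,g,h$ so that $w_e>w_f>w_g>w_h$. In the first two rows, the splittings $\{e,f\},\{g,h\}$ and $\{e,g\},\{f,h\}$ contribute
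\[
x_{1e}x_{1g}\,x_{2f}x_{2h}\qquad\text{and}\qquad x_{1e}x_{1f}\,x_{2g}x_{2h},
\]
respectively. These differ, so the type has at least two monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sagbi}]
Let $0\ne F\in I_{r,n}$, and let $\delta$ be the weight of $\ini_\omega(F)$. The part of $\psi(F)$ of weight $\delta$ is $\psi_\Lambda(\ini_\omega(F))$, and it vanishes because $\psi(F)=0$. Thus $\ini_\omega(I_{r,n})\subseteq J_\Lambda$. On the other hand, Lemma~\ref{lem:count} gives
\[
\dim_K[S/\ini_\omega(I_{r,n})]_2=\dim_K[\Ac_{r,n}]_2\le\dim_K[S/J_\Lambda]_2 .
\]
So the two ideals agree in degree two. By Theorem~\ref{thm:quad}, the ideal $J_\Lambda$ is generated in that degree, and therefore $\ini_\omega(I_{r,n})=J_\Lambda$.

The initial forms of the minors generate the subalgebra $\psi_\Lambda(S)\cong S/J_\Lambda$ of $\ini_M(\Ac_{r,n})$. By the equality just proved, both algebras have the Hilbert function of $\Ac_{r,n}$. Hence they coincide.
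\end{proof}

\begin{Remark}
Deducing the SAGBI property from quadratic generation and a count in degree two is the method of \cite[Theorem 4.3]{CM}, which is also followed in \cite{HO}. The equality of the two dimensions in Lemma~\ref{lem:count} was proved for all $\ab$ in \cite[Lemma 5.4]{HO}. That proof also groups monomials by the entries of their first two rows, and then lists a basis case by case. A lower bound requires no basis, and so no distinction between weight patterns arises here.
\end{Remark}

\begin{Corollary}\label{cor:deg}
For every composition $\ab$ of $n$, the Grassmannian $\Gr(r,n)$ degenerates flatly to the toric variety defined by $J_{\Lambda_\ab}$.
\end{Corollary}

\begin{proof}
Choose $\beta$ to be an integer, so that $\omega$ is integral. By \cite[Theorem 15.17]{Eis}, there is a flat family over the affine line with fiber $S/\ini_\omega(I_{r,n})$ over $0$ and with fibers isomorphic to $S/I_{r,n}$ elsewhere. By Theorem~\ref{thm:sagbi}, the special fiber is the toric ring $S/J_{\Lambda_\ab}$.
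\end{proof}

This answers \cite[Question 5.7]{HO} affirmatively. The blocks entered the argument only through one application of \eqref{eq:block}, in Lemma~\ref{lem:exchange}. In particular, Lemma~\ref{lem:count} holds for any permutation $(w_1,\ldots,w_n)$ of $[n]$. A positive answer to the following would therefore give further toric degenerations.

\begin{Question}[{cf.\ \cite{CMZ}}]
Replace the second row of $M_\ab$ by an arbitrary permutation of $[n]$. Is the ideal of the resulting matching field always generated by quadrics?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CHM} O.~Clarke, A.~Higashitani and F.~Mohammadi, Combinatorial mutations and block diagonal polytopes, arXiv:2010.04079.

\bibitem{CM} O.~Clarke and F.~Mohammadi, Toric degenerations of Grassmannians and Schubert varieties from matching field tableaux, \emph{J. Algebra} \textbf{559} (2020), 646--678; arXiv:1904.00981.

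\bibitem{CMZ} O.~Clarke, F.~Mohammadi and F.~Zaffalon, Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes, arXiv:2206.13975.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{HK} A.~Higashitani and N.~Kowaki, New kinds of block diagonal matching fields and toric degenerations of Grassmannians, arXiv:2505.00388.

\bibitem{HO} A.~Higashitani and H.~Ohsugi, Quadratic Gr\"obner bases of block diagonal matching field ideals and toric degenerations of Grassmannians, \emph{J. Pure Appl. Algebra} \textbf{226} (2022); arXiv:2010.07104.

\bibitem{HKS} A.~J.~Hoffman, A.~W.~J.~Kolen and M.~Sakarovitch, Totally-balanced and greedy matrices, \emph{SIAM J. Algebraic Discrete Methods} \textbf{6} (1985), 721--730.

\bibitem{Kow} N.~Kowaki, Tropical hyperplane arrangements and combinatorial mutations of the matching field polytopes of Grassmannians, arXiv:2405.15215.

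\bibitem{MillerSturmfels} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem{MS} F.~Mohammadi and K.~Shaw, Toric degenerations of Grassmannians from matching fields, \emph{Algebr. Comb.} \textbf{2} (2019), 1109--1124.

\bibitem{OH} H.~Ohsugi and T.~Hibi, Koszul bipartite graphs, \emph{Adv. in Appl. Math.} \textbf{22} (1999), 25--28.

\bibitem{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky, Maximal minors and their leading terms, \emph{Adv. Math.} \textbf{98} (1993), 65--112.

\end{thebibliography}

\end{document}
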